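# Long forgetful functors of bialgebroids: a short proof from a universal element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szlachányi proved that a functor to sets or to modules is, up to equivalence, the forgetful functor of a bialgebroid if and only if it is monadic, has a right adjoint, and is essentially strong monoidal. We give a short, self-contained proof. The counit and coproduct are the orbit maps of the zeroth and second powers of a universal element, and each axiom follows by substitution into a naturality formula. The method also proves the corresponding theorem for weak bialgebras directly.

## 1. The theorem

Let $\mathcal V$ be the category of sets, or of modules over a commutative ring $k$; this includes abelian groups. Write $\otimes$ for its monoidal product and $I$ for its unit. An *algebra* is a monoid in $\mathcal V$. All categories, functors, adjunctions and monoidal structures are $\mathcal V$-enriched. As usual, we suppress associativity and unit constraints.

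For an algebra $A$, let $G^A:\mathcal V_A\to\mathcal V$ be the forgetful functor on right $A$-modules.

**Monoidal functors.** Let $(\mathcal C,\Box,E)$ be a monoidal category and $G:\mathcal C\to\mathcal V$ a functor. We write $f(x)$ for $(Gf)(x)$ and put $R=GE$. A (lax) monoidal structure on $G$ consists of maps $GX\otimes GY\to G(X\Box Y)$, written $x\otimes y\mapsto x*y$, and an element $e\in R$, such that

$$
(x*y)*z=x*(y*z),\qquad e*x=x=x*e,\qquad (f\Box h)(x*y)=f(x)*h(y). \tag{1}
$$

When some of the arguments lie in $R$, these identities say that $R$ is an algebra, each $GX$ is an $R$-bimodule, each $Gf$ is a bimodule map, and $*$ induces bimodule maps

$$
GX\otimes_R GY\longrightarrow G(X\Box Y). \tag{2}
$$

The structure is *essentially strong* if the maps (2) are invertible [S3, Definition 2.3].

**Bialgebroids.** Let $A$ be an algebra with unit $u$, and let $R$ be an algebra with product $*$ and unit $e$. Products in $A$ and actions of $A$ are written by juxtaposition, which binds more tightly than $*$.

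Let $s:R\to A$ and $t:R^{\rm op}\to A$ be algebra maps with commuting images. Every right $A$-module, including $A$, becomes an $R$-bimodule by $r*x*r'=x\,t(r)s(r')$. A *right bialgebroid* consists of these data and maps

$$
\delta:A\to A\otimes_R A,\quad \delta(a)=a_1\otimes a_2,\qquad\qquad \varepsilon:A\to R,
$$

with summation understood, satisfying the following axioms [S1, §1.1].

- **(B1)** $\delta$ and $\varepsilon$ are bimodule maps, and $\delta$ is coassociative with counit $\varepsilon$.
- **(B2)** $s(r)a_1\otimes a_2=a_1\otimes t(r)a_2$.
- **(B3)** $\delta(u)=u\otimes u$ and $\delta(ab)=a_1b_1\otimes a_2b_2$.
- **(B4)** $\varepsilon(u)=e$ and $\varepsilon\big(s(\varepsilon(a))b\big)=\varepsilon(ab)=\varepsilon\big(t(\varepsilon(a))b\big)$.

Axiom (B2) says that $\delta$ lands in the Takeuchi product, and it makes (B3) meaningful. The category $\mathcal V_A$ is then monoidal, with product $\otimes_R$, unit $R$, and actions

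$$
(x\otimes y)a=xa_1\otimes ya_2,\qquad ra=\varepsilon(s(r)a). \tag{3}
$$

We verify this in §3.2. The functor $G^A$ is the *long forgetful functor* of the bialgebroid.

**Theorem 1** (Szlachányi [S3, Theorem 5.1]). *Let $G:\mathcal C\to\mathcal V$ be a functor. There are a right bialgebroid $A$ and an equivalence $K:\mathcal C\to\mathcal V_A$ with $G\cong G^AK$ if and only if*

1. *$G$ is monadic;*
2. *$G$ has a right adjoint;*
3. *$G$ has an essentially strong monoidal structure, for some monoidal structure on $\mathcal C$.*

*For any structures as in condition 3, one can choose $A$ and $K$ so that $K$ is a monoidal equivalence and $G=G^AK$ as monoidal functors.*

## 2. Earlier proofs and what is new

The proof in [S3], which has a sketched precursor in [S1], proceeds in three stages.

- It factors $G$ through a bimodule category.
- It makes the representing object a comonoid in $\mathcal C$ and identifies $R$ with a convolution algebra. It then carries the comonoid into bimodules and checks the remaining axioms by calculations with it.
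- It obtains an algebra $B$ from the monad, transports the monoidal structure to $\mathcal V_B$, reconstructs $A$ there, and identifies $A$ with $B$.

The later treatment in [S4] also uses the comonoid, and leaves the substitution into the axioms to the reader (Lemma 4.4 there).

The shortest alternative I know starts with the Eilenberg–Watts argument and the factorization through bimodules. It then transports the monoidal structure so that $\mathcal V_A\to{}_R\mathcal V_R$ becomes strict monoidal, and invokes Schauenburg's theorem that such structures correspond to bialgebroid structures [Sch, Theorem 5.1]. One can instead invoke the description of bialgebroids as bimonads [S2]. In both cases the verification of the axioms lies inside the quoted theorem.

**The contribution here is the proof.** It constructs one algebra and works directly with the given lax functor. It needs no comonoid in $\mathcal C$, convolution algebra, bimonad, passage to a strict functor, or quoted reconstruction theorem. The associative law (1) does their work. If $u_n$ is the $n$-th $*$-power of the universal element $u$, then:

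- coassociativity and both counit laws come from $u_m*u_n=u_{m+n}$;
- the Takeuchi condition comes from $(u*r)*u=u*(r*u)$;
- both multiplicative axioms come from $u_n(ab)=(u_na)b$.

The same argument removes the assumption, made in [S3, §4] for more general bases, that $I$ is a projective generator (§4 below).

The bialgebroid obtained is the same as in [S3]. Defining a coproduct by acting on $1\otimes1$ is a classical device, used by Pareigis [P] and Schauenburg [Sch]. Step 3 below is the argument of Eilenberg and Watts [E, W].

Beyond elementary facts about adjunctions, monads and coherence, we use only two standard facts. Monoidal structures can be transported along equivalences; this is needed only for necessity. A strong monoidal functor that is an equivalence is a monoidal equivalence [K].

## 3. Proof of Theorem 1

### 3.1. Sufficiency

**Step 1: the algebra.** Let $F$ be the left adjoint of $G$, with unit $\eta$. Put

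$$
g=FI,\qquad A=Gg,\qquad u=\eta(1)\in A.
$$

By adjunction, $f\mapsto f(u)$ is an isomorphism $\mathcal C(g,X)\to GX$. Write $x\mapsto\hat x$ for its inverse, and define $xa=\hat x(a)$ for $x\in GX$ and $a\in A$.

For $f:X\to Y$, the morphism $f\circ\hat x$ sends $u$ to $f(x)$. Hence

$$
f(xa)=f(x)a. \tag{4}
$$

Applied to the morphism $\hat x$, this gives $x(ab)=(xa)b$. Also $xu=x$, and $ua=a$ because $\hat u=\mathrm{id}$. Thus $A$ is an algebra, and $G$ lifts to a functor $K:\mathcal C\to\mathcal V_A$ with $G=G^AK$.

**Step 2: the bialgebroid.** Identify $GX\otimes_RGY$ with $G(X\Box Y)$ by (2), so that $x\otimes y=x*y$. By (1), these identifications are natural and respect the associativity and unit constraints. Define

$$
s(r)=u*r,\qquad t(r)=r*u,\qquad \varepsilon(a)=ea,\qquad \delta(a)=(u*u)a=a_1*a_2 .
$$

Applying the bimodule map $G\hat x$ to the first two formulas gives

$$
x\,s(r)=x*r,\qquad x\,t(r)=r*x. \tag{5}
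$$

Applying $\hat x\Box\hat y$ to the last, and using (1) and (4), gives

$$
(x*y)a=xa_1*ya_2. \tag{6}
$$

We have $s(e)=t(e)=u$, and (5) gives

$$
s(r)s(r')=s(r*r'),\qquad t(r)t(r')=t(r'*r),\qquad s(r')t(r)=r*u*r'=t(r)s(r').
$$

By (5) again, the bimodule structure that $s$ and $t$ induce on $GX$ is the original one. We now check the axioms.

**(B1)** Let $u_n=u*\dots*u$ with $n$ factors, and $u_0=e$. The map $\delta_n(a)=u_na$ is $G\widehat{u_n}$, so it is a bimodule map. We have $\delta_0=\varepsilon$, $\delta_1=\mathrm{id}$ and $\delta_2=\delta$. Taking $(x,y)=(u_m,u_n)$ in (6) gives

$$
\delta_{m+n}=(\delta_m\otimes_R\delta_n)\,\delta .
$$

Coassociativity is the case $2+1=1+2$. The counit laws are the cases $0+1=1=1+0$.

**(B2)** Act by $a$ on $s(r)*u=u*r*u=u*t(r)$ and use (6).

**(B3)** We have $\delta(u)=u*u$, and $\delta(ab)=(a_1*a_2)b=a_1b_1*a_2b_2$ by (6).

**(B4)** We have $\varepsilon(u)=e$. By (5), $e\,s(r)=r=e\,t(r)$, so

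$$
\varepsilon(s(r)b)=rb=\varepsilon(t(r)b). \tag{7}
$$

Now take $r=ea$.

Thus $A$ is a bialgebroid. Equations (6) and (7) say that the actions on $K(X\Box Y)$ and $KE$ are those of (3). So (2) and $\mathrm{id}_R$ make $K$ strong monoidal, and $G=G^AK$ as monoidal functors.

**Step 3: the equivalence.** Let $T=GF$ be the monad of the adjunction, with multiplication $\mu$. Define

$$
\theta_P:P\otimes A\to TP,\qquad \theta(p\otimes a)=\eta(p)a.
$$

This is natural by (4), and it is invertible for $P=I$. Both sides preserve colimits in $P$, since $F$ and $G$ are left adjoints. Every object of $\mathcal V$ is obtained from $I$ by coproducts and coequalizers, so $\theta$ is invertible.

The counit $c_X:FGX\to X$ satisfies $c_X(\eta(x))=x$. By (4),

$$
c_X(\theta(x\otimes a))=xa. \tag{8}
$$

Taking $X=FP$ gives $\mu\big(\theta(\theta(p\otimes a)\otimes b)\big)=\theta(p\otimes ab)$. Also $\theta(p\otimes u)=\eta(p)$. So $\theta$ is an isomorphism of monads, and it identifies $T$-algebras with $A$-modules. By (8), it identifies the comparison functor with $K$. Since $G$ is monadic, $K$ is an equivalence, and hence a monoidal equivalence.

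### 3.2. Necessity

Let $A$ be a bialgebroid. The functor $G^A$ is monadic, with monad $-\otimes A$, and has the right adjoint $\operatorname{Hom}(A,-)$. It remains to check that (3) lifts the monoidal structure of $R$-bimodules to $\mathcal V_A$.

The maps $a\mapsto xa$ are bimodule maps, so $xa_1\otimes ya_2$ is defined. It is balanced in $(x,y)$ by (B2), and it gives an action by (B3). This action is natural in both modules. It induces the usual bimodule structure because $\delta(t(r)s(r'))=t(r)\otimes s(r')$.

Next, $\varepsilon s=\mathrm{id}$, and (B4) gives $\varepsilon(a)b=\varepsilon(ab)$. So (3) makes $R$ a quotient module of $A$. Its induced bimodule structure is the usual one, because $\varepsilon$ is a bimodule map.

The associator is $A$-linear by coassociativity. The unit constraints are $A$-linear by the counit laws:

$$
(e\otimes x)a=\varepsilon(a_1)\otimes xa_2=e\otimes xa,\qquad
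(x\otimes e)a=xa_1\otimes\varepsilon(a_2)=xa\otimes e .
$$

Thus $\mathcal V_A$ is monoidal. The quotient maps $X\otimes Y\to X\otimes_RY$ and the element $e$ make $G^A$ monoidal, and its maps (2) are identities. Finally, conditions 1–3 are invariant under equivalence over $\mathcal V$. ∎

Steps 1 and 2 need only that $G$ is representable and essentially strong. They therefore also prove [S3, Theorem 4.2].

The proof of the main theorem is complete. The remaining two sections apply the same method further.

## 4. Other base categories

A remark in [S3, §4] allows any complete closed symmetric monoidal $\mathcal V$ with coequalizers whose unit is a projective generator. Less is needed.

**Proposition 2.** *Theorem 1 holds over every closed symmetric monoidal category $\mathcal V$ with equalizers and coequalizers.*

*Proof.* Equalizers provide the hom-objects of $\mathcal V_A$ and of the category of $T$-algebras. Coequalizers provide $\otimes_R$, and $\otimes$ preserves them because $\mathcal V$ is closed.

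In every identity of §§1 and 3, each variable occurs exactly once on each side, counting $a_1,a_2$ as one occurrence of $\delta(a)$. Only the constants $u:I\to A$ and $e:I\to R$ are repeated. Read each identity as an equality of morphisms out of the tensor product of the objects over which its variables range. A variable $f:X\to Y$ ranges over $\mathcal C(X,Y)$. Substitution is then composition, and reordering variables uses the symmetry.

In this reading, $x\mapsto\hat x$ is the isomorphism $GX\cong\mathcal C(FI,X)$ of the enriched adjunction. An expression in $a_1,a_2$ is $\delta$ followed by the morphism induced by a balanced morphism on $A\otimes A$. Since $\otimes$ preserves coequalizers, such induced morphisms exist and are unique even when other variables are present.

This justifies every step except the colimit argument for the invertibility of $\theta$. For that, let $S$ be the enriched right adjoint of $T$, and write $[-,-]$ for the internal hom. Regarding $p$ as a variable in $[I,P]$, we have $\widehat{\eta(p)}=Fp$, so $\theta(p\otimes a)=(Tp)(a)$. By enriched naturality of the adjunction, composition with $\theta_P$ is therefore the bijection

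$$
\operatorname{Hom}(TP,W)\cong\operatorname{Hom}(P,[I,SW])\cong\operatorname{Hom}(P,[TI,W])\cong\operatorname{Hom}(P\otimes A,W).
$$

By the Yoneda lemma, $\theta_P$ is invertible. ∎

## 5. Weak bialgebras

Let $\mathcal V$ be the category of $k$-modules. A *weak bialgebra* is an algebra $A$ with a coalgebra structure $(\Delta,\chi)$ such that $\Delta(ab)=\Delta(a)\Delta(b)$ and the following axioms hold. We write $\Delta(a)=a'\otimes a''$, $\Delta^2(a)=a'\otimes a''\otimes a'''$ and $\Omega=\Delta(u)$.

- **(W1)** $\Delta^2(u)=(u\otimes\Omega)(\Omega\otimes u)=(\Omega\otimes u)(u\otimes\Omega)$.
- **(W2)** $\chi(abc)=\chi(ab')\chi(b''c)=\chi(ab'')\chi(b'c)$.

A *separable Frobenius structure* on $G$ is a monoidal structure $(*,e)$ together with an opmonoidal structure $d:G(X\Box Y)\to GX\otimes GY$, $\psi:R\to k$, such that

$$
{*}\circ d=\mathrm{id},\qquad d(x*w)=x*d(w),\qquad d(w*z)=d(w)*z .
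$$

Here $x$ multiplies the first tensor factor of $d(w)$, and $z$ the second.

**Theorem 3** ([S3, Corollary 6.5]). *A functor $G:\mathcal C\to\mathcal V$ is equivalent over $\mathcal V$ to the forgetful functor of a weak bialgebra if and only if it is monadic, has a right adjoint, and admits a separable Frobenius structure.*

The proof in [S3] passes through Theorem 1 and quotes a result on bialgebroids over separable algebras. We need neither. Formulas equivalent to ours for $\Delta$ and $\chi$ are stated without verification in [S1, §1.2], and McCurdy [M] gives a direct graphical reconstruction in the Tannakian setting. The construction used for necessity is standard; see [BCJ] and the references there.

*Proof.* **Sufficiency.** Steps 1 and 3 and equation (5) do not use that $G$ is essentially strong. So it is enough to make the algebra $A$ of Step 1 a weak bialgebra. Put $\Delta(a)=d((u*u)a)$ and $\chi(a)=\psi(ea)$. Naturality with respect to $\hat x\Box\hat y$ gives

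$$
d((x*y)a)=xa'\otimes ya''. \tag{9}
$$

Since $*\circ d=\mathrm{id}$, we get $\Delta(ab)=d((a'*a'')b)=\Delta(a)\Delta(b)$. By (9), coassociativity of $d$ at the element $(u*u*u)a$ is coassociativity of $\Delta$ at $a$.

Take $(x,y)=(ea,u)$ and $(u,ea)$ in (9), acting by $b$. The counit laws for $(d,\psi)$ give

$$
t(ea)\,b=\chi(ab')b'',\qquad s(ea)\,b=b'\chi(ab'').
$$

For $a=u$ these are the counit laws for $\Delta$. For general $a$, apply $z\mapsto\chi(zc)=\psi(ezc)$. By (5), both left sides become $\chi(abc)$, which proves (W2).

Finally, (9) gives $d(x*y)=(x\otimes y)\Omega$. Applying the two Frobenius identities to $u*u*u$ gives (W1):

$$
\Delta^2(u)=d(u*u')\otimes u''=(u\otimes\Omega)(\Omega\otimes u),
$$

$$
\Delta^2(u)=u'\otimes d(u''*u)=(\Omega\otimes u)(u\otimes\Omega).
$$

**Necessity.** Let $A$ be a weak bialgebra. As before, $G^A$ is monadic and has a right adjoint.

Let $X\Box Y$ be the direct summand $(X\otimes Y)\Omega$, with $A$ acting through $\Delta$. Let $d$ be the inclusion and put $x*y=(x\otimes y)\Omega$, so that $*\circ d=\mathrm{id}$. Both bracketings of $X\Box Y\Box Z$ equal $(X\otimes Y\otimes Z)\Delta^2(u)$, and both bracketings of $x*y*z$ equal $(x\otimes y\otimes z)\Delta^2(u)$. For $w=w\Omega$, (W1) gives

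$$
x*w=(x\otimes w)(\Omega\otimes u),\qquad w*z=(w\otimes z)(u\otimes\Omega).
$$

These are the Frobenius identities.

It remains to find the unit object. Let $E$ be the quotient of $A$ by the right ideal $\{a:\chi(aA)=0\}$. Let $e$ be the class of $u$, and let $\psi:E\to k$ be induced by $\chi$. In $E$, axiom (W2) reads

$$
eab=\chi(ab')\,eb''=\chi(ab'')\,eb'.
$$

The map $\iota:X\to E\Box X$, $x\mapsto e*x$, has left inverse $\psi\otimes\mathrm{id}$. It is $A$-linear, since expanding $bu''$ by the counit law gives

$$
\iota(xb)=eu'\otimes xbu''=eu'\otimes\chi(b'u'')\,xb''u'''=eb'u'\otimes xb''u''=\iota(x)b .
$$

It is surjective, since by $A$-linearity

$$
\iota\big(\chi(au')\,xu''\big)=\chi(au')\,eu''\otimes xu'''=eau'\otimes xu''=ea*x .
$$

Thus $\psi\otimes\mathrm{id}:E\Box X\to X$ is a natural isomorphism of modules, with inverse $x\mapsto e*x$. Symmetrically, so is $\mathrm{id}\otimes\psi:X\Box E\to X$, with inverse $x\mapsto x*e$. Take these as unit constraints. The triangle axiom holds because both of its sides are restrictions of $\mathrm{id}\otimes\psi\otimes\mathrm{id}$. The unit laws for $(*,e)$ and the counit laws for $(d,\psi)$ hold by construction. ∎
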